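\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\bF}{\mathfrak{f}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cto}{\xrightarrow{\ \mathrm{c}\ }}

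\begin{document}

\title[Necessary and sufficient conditions in the CLT for BMC]{Central limit theorem for bifurcating Markov chains: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the additive functionals of a bifurcating Markov chain (BMC) whose fluctuations are Gaussian. Bitseki Penda and Delmas gave sufficient conditions: fourth moments, an ergodicity rate $\alpha$ with $2\alpha^2\le 1$, and a second spectral gap when $2\alpha^2=1$. We show that, as soon as the weak law of large numbers holds, the central limit theorem with the usual normalization is equivalent to the finiteness of an explicit series. Under a spectral gap of any size, the conditional central limit theorem holds for some normalization if and only if the ratio of consecutive first absolute moments tends to one. For a reversible kernel and conditionally i.i.d.\ sisters, a square integrable function has Gaussian fluctuations if and only if its spectral measure is carried by $[-1/\sqrt2,1/\sqrt2]$. The standard deviation is then a valid normalization under an $L^2\log L$ condition. Counterexamples show that this condition is sharp and that reversibility cannot be dropped.
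\end{abstract}

\maketitle

\section{Introduction}

A bifurcating Markov chain (BMC) attaches a trait to each vertex of the binary tree, the traits of two sisters being drawn from a kernel evaluated at the trait of their mother. The model goes back to the cell lineage studies of Cowan and Staudte \cite{CS}. Guyon \cite{Guyon} proved the law of large numbers, and a central limit theorem (CLT) for sums of martingale increments.

For functions of a single individual, the fluctuations depend on the ergodicity rate $\alpha$ of the trait along a random lineage. Bitseki Penda and Delmas \cite{BD1} proved, under point-wise assumptions, that they are Gaussian when $2\alpha^2<1$. They remain Gaussian, with an extra factor $\sqrt n$, when $2\alpha^2=1$ and there is a second spectral gap. When $2\alpha^2>1$ they are driven by martingale limits. The same authors obtained in \cite{BD2} the $L^2(\mu)$ counterpart, for functions in $L^4(\mu)$ and under three multilinear bounds on the kernel.

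These three regimes are also known for branching processes in continuous time, see Athreya \cite{Ath}, Adamczak and Mi\l o\'s \cite{AM}, and Ren, Song and Zhang \cite{RSZ}. More recently, Cloez and Zalduendo \cite{CZ} treated the first two regimes without spectral decomposition, assuming fourth moments and exponential convergence in a weighted total variation norm. Dean and Horton \cite{DH} proved functional limit theorems for bounded functions, assuming that the leading spectrum is finite-dimensional; see Yang \cite{Yang} for superprocesses. All these works give sufficient conditions, with a normalization prescribed by the spectrum.

\medskip

Our aim is to find conditions for BMC which are also necessary. There are three results.

Theorem \ref{th:sub} concerns the usual normalization. It assumes only integrability and the weak law of large numbers. The CLT holds if a variance series $\Sigma$ is finite, and tightness fails otherwise. Together with Proposition \ref{pr:pw} and Lemma \ref{lem:nu}, this contains the sub-critical theorems of \cite{BD1,BD2}.

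Theorem \ref{th:gen} concerns arbitrary normalizations, under a spectral gap of any size. The conditional CLT holds if and only if the first absolute moments of two consecutive terms are equivalent. No second moment is assumed. The critical theorem of \cite{BD2} follows, with $L^2$ in place of $L^4$ and no multilinear bound.

Theorem \ref{th:rev} makes this criterion explicit for reversible kernels. It covers the whole range $2\alpha^2\le1$, every square integrable function and any kind of spectrum. One could hope for the same result without reversibility, or with the standard deviation as normalization. Both statements are false (Proposition \ref{pr:ex}).

\medskip

Several ideas come from earlier work. Theorem \ref{th:sub} is an analogue for trees of the theorem of Kipnis and Varadhan \cite{KV}, and of the equivalence between tightness and the CLT proved for ordinary Markov chains by Brown, Rosenthal and Zhou \cite{BRZ}. Conditioning on a late generation and applying Lindeberg's theorem is the method of \cite{RSZ}. Normalizing by the first absolute moment, under a regular variation condition on this moment, is due to Dehling, Denker and Philipp \cite{DDP} for mixing sequences. The conditional CLT is modelled on Dedecker and Merlev\`ede \cite{DM}. To our knowledge the main step, Lemma \ref{lem:flat}, is new: if the mean of the square function grows slowly, then the square function is concentrated.

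We do not describe the non-Gaussian limits, and we give neither rates nor functional versions. In the point-wise framework of \cite{BD1}, only the sub-critical theorem is extended.

\medskip

Section \ref{sec:model} presents the model and the assumptions, and Section \ref{sec:res} the results. The sub-critical case is proved in Section \ref{sec:psub}, the general criterion in Section \ref{sec:pgen}, and its applications in Section \ref{sec:prev}. The counterexamples are in Section \ref{sec:pex}. Three elementary lemmas, used throughout, are gathered in Section \ref{sec:mom}.

\section{Models and assumptions}\label{sec:model}

\subsection{The model}

Let $\G_k=\{0,1\}^k$, $\T_k=\bigcup_{j\le k}\G_j$ and $\T=\bigcup_k\G_k$. The root is $\emptyset$, and $|u|=k$ for $u\in\G_k$. Let $(S,\mathscr S)$ be a measurable space and $\cp$ a probability kernel from $S$ to $S^2$.

\begin{defi}
A process $X=(X_u,u\in\T)$ is a BMC with kernel $\cp$ if, for every $k$ and conditionally on $\ch_k=\sigma(X_u,u\in\T_k)$, the pairs $(X_{u0},X_{u1})$, $u\in\G_k$, are independent with distributions $\cp(X_u,\cdot)$.
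\end{defi}

We write $\P_\nu$ when $X_\emptyset$ has distribution $\nu$, and $\P_x$ when $X_\emptyset=x$. The average of the two marginals of $\cp$ is denoted by $\cq$. The notation $\cp=\cq\otimes\cq$ means that sisters are conditionally i.i.d.

For a functional $W=W(X)$ and $v\in\T$, let $W^v$ be the same functional of the subtree $(X_{vw},w\in\T)$. Given $\ch_k$, the subtrees rooted at the vertices $v\in\G_k$ are independent, with distributions $\P_{X_v}$. We set
\[
\oM_k(W)=2^{-k}\sum_{v\in\G_k}W^v,\qquad M_A(g)=\sum_{u\in A}g(X_u).
\]
A function $g$ on $S$ is identified with $g(X_\emptyset)$. Thus $\oM_k(g)=2^{-k}M_{\G_k}(g)$, and $\E_x[\oM_k(g)]=\cq^kg(x)$.

\subsection{Assumptions}

Except under Assumption \ref{h:pw}, $\mu$ is an invariant probability measure of $\cq$. \emph{Unless another initial distribution is specified, we work under $\P=\P_\mu$.} Then $\E[\oM_k(W)]=\E[W]$. We write $\|\cdot\|_p$ for $L^p$ norms, $\langle\mu,g\rangle=\int g\,d\mu$ and $\tilde g=g-\langle\mu,g\rangle$.

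\begin{hyp}\label{h:erg}
For all $g\in L^1(\mu)$, we have $\lim_n\|\cq^n\tilde g\|_1=0$.
\end{hyp}

This is equivalent to the weak law of large numbers for $\oM_n(g)$, $g$ bounded: use Lemma \ref{lem:lln} in one direction and condition on $X_\emptyset$ in the other. The next assumption is stronger.

\begin{hyp}\label{h:gap}
There are $\alpha\in(0,1)$ and $C_0<\infty$ such that $\|\cq^n\tilde g\|_2\le C_0\alpha^n\|\tilde g\|_2$ for all $g\in L^2(\mu)$ and $n\in\N$.
\end{hyp}

For the comparison with \cite{BD1} we also use Guyon's point-wise framework \cite[Assumptions 2.2 and 2.3]{BD1}. It involves no rate of convergence.

\begin{hyp}\label{h:pw}
$\nu$ and $\mu$ are probability measures. The vector space $F\subset L^1(\nu)\cap L^1(\mu)$ contains the constants and is stable under squaring. For $g,g'\in F$, the function $\cp(g\otimes g')$ is defined everywhere and belongs to $F$. For $g\in F$, the sequence $\cq^ng$ converges point-wise to $\langle\mu,g\rangle$, and $\sup_n|\cq^ng|$ is bounded by an element of $F$.
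\end{hyp}

\subsection{Notations for additive functionals}

Let $\bF=(f_\ell,\ell\in\N)$ be a sequence in $L^1(\mu)$. As in \cite{BD1}, the object of study is
\[
N_n=2^{-n/2}\sum_{\ell=0}^nM_{\G_{n-\ell}}(\tilde f_\ell).
\]
The choices $\bF=(f,0,0,\dots)$ and $\bF=(f,f,\dots)$ give $2^{-n/2}M_{\G_n}(\tilde f)$ and $2^{-n/2}M_{\T_n}(\tilde f)$. Set
\[
\ck=\sqrt2\,\cq,\qquad h_r=\sum_{\ell=0}^r2^{-\ell/2}\ck^{r-\ell}\tilde f_\ell .
\]
For $g\in L^1(\mu)$, let $Dg=g(X_0)+g(X_1)-2\cq g(X_\emptyset)$ and $\ce(g)=\E[(Dg)^2]\in[0,\infty]$. If $g\in L^2(\mu)$, then
\begin{equation}\label{eq:E}
\tfrac12\ce(g)=\|g\|_2^2+\langle\mu,\cp(g\otimes g)\rangle-\|\ck g\|_2^2\le2\|\tilde g\|_2^2 .
\end{equation}
For $u\in\T_{n-1}$, put $\xi_{n,u}=2^{-(|u|+1)/2}(Dh_{n-1-|u|})^u$, and define
\[
Z_n=\sum_{u\in\T_{n-1}}\xi_{n,u},\qquad V_n=\Big(\sum_{u\in\T_{n-1}}\xi_{n,u}^2\Big)^{1/2},\qquad a_n=\E[V_n]<\infty .
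\]
By Lemma \ref{lem:dec}, $Z_n$ is a sum of martingale increments and
\begin{equation}\label{eq:dec}
N_n=h_n(X_\emptyset)+Z_n,\qquad \E[Z_n^2]=\E[V_n^2]=s_n:=\frac12\sum_{r<n}\ce(h_r).
\end{equation}
In particular $Z_n=N_n-\E[N_n|X_\emptyset]$. The limiting variance is
\[
\boxed{\Sigma=\frac12\sum_{r\ge0}\ce(h_r)\in[0,\infty].}
\]

\begin{defi}
We write $W_n\cto\cn(0,\sigma^2)$, and speak of a conditional CLT, if $\E[e^{\ii tW_n}|\ch_k]\to e^{-\sigma^2t^2/2}$ in probability for all $t\in\R$ and $k\in\N$.
\end{defi}

This implies convergence in distribution. In the proofs, $C$ is a finite constant which does not depend on $n$ and may change from line to line.

\section{Main results}\label{sec:res}

\subsection{The sub-critical case: $\Sigma<\infty$}

The following theorem is proved in Section \ref{sec:psub}.

\begin{theo}\label{th:sub}
Suppose Assumption \ref{h:erg} holds, and let $\bF$ be a sequence in $L^1(\mu)$.
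\begin{itemize}
\item[(i)] If $\Sigma<\infty$, then $Z_n\cto\cn(0,\Sigma)$.
\item[(ii)] If $\Sigma=\infty$, then $|N_n-c_n(X_\emptyset)|\to\infty$ in probability, for any measurable functions $c_n$.
\end{itemize}
\end{theo}

By \eqref{eq:E}, $N_n\cto\cn(0,\Sigma)$ as soon as $\sum_r\|h_r\|_2^2<\infty$. This is the case under Assumption \ref{h:gap} if $2\alpha^2<1$ and $\bF$ is bounded in $L^2(\mu)$.

\begin{cor}\label{cor:sub}
Suppose Assumption \ref{h:erg} holds and $\cp=\cq\otimes\cq$. For $f\in L^1(\mu)$ and $\bF=(f,0,\dots)$, we have
\[
\Sigma=\|\tilde f\|_2^2+\sum_{r\ge1}2^{r-1}\|\cq^r\tilde f\|_2^2 .
\]
The sequence $|\G_n|^{-1/2}M_{\G_n}(\tilde f)$ is tight if and only if this series is finite. It then converges in distribution to $\cn(0,\Sigma)$.
\end{cor}

\begin{proof}
Let $Y$ be the stationary chain with kernel $\cq$. The variable $\cq^r\tilde f(Y_m)-\cq^{r+m}\tilde f(Y_0)$ is a sum of martingale increments with second moments $\ce(\cq^jf)/2$, $r\le j<r+m$. Its second moment is at most $\|\cq^r\tilde f\|_2^2$, and $\cq^{r+m}\tilde f\to0$ in $L^1(\mu)$ as $m\to\infty$. By Fatou's lemma, $\|\cq^r\tilde f\|_2^2=\frac12\sum_{j\ge r}\ce(\cq^jf)$ in $[0,\infty]$. Since $\Sigma=\sum_j2^{j-1}\ce(\cq^jf)$, the formula follows. If $\Sigma<\infty$, it also gives $\|h_n\|_2\to0$, and Theorem \ref{th:sub} concludes.
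\end{proof}

The same proof method applies in the point-wise framework.

\begin{prop}\label{pr:pw}
Suppose Assumption \ref{h:pw} holds, and let $\bF$ be a sequence in $F$. Under $\P_\nu$:
\begin{itemize}
\item[(i)] if $|h_r|\le\ep_rg$ for all $r$, with $g\in F$ and $\sum_r\ep_r^2<\infty$, then $\Sigma<\infty$ and $N_n$ converges in distribution to $\cn(0,\Sigma)$;
\item[(ii)] if $\Sigma=\infty$, then $|N_n|\to\infty$ in probability.
\end{itemize}
\end{prop}

\begin{rem}
In \cite[Theorem 3.1]{BD1} one assumes $|\cq^n\tilde f_\ell|\le\alpha^ng$ with $2\alpha^2<1$. Then (i) applies with $\ep_r=(r+1)\max(\sqrt2\alpha,2^{-1/2})^r$. Summing \eqref{eq:E} with $\ck h_{r-1}=h_r-2^{-r/2}\tilde f_r$ gives
\[
\Sigma=\sum_{r\ge0}\big\langle\mu,\,2^{1-r/2}\tilde f_rh_r-2^{-r}\tilde f_r^2+\cp(h_r\otimes h_r)\big\rangle .
\]
Expanding $h_r$, one finds the variance $\Sigma^{\rm sub}(\bF)$ of \cite{BD1}.
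\end{rem}

\subsection{Arbitrary normalizations and the critical case}

If $\Sigma>0$, then $a_n$ and $\E|Z_n|$ are positive for large $n$. The next theorem, proved in Section \ref{sec:pgen}, allows $f_\ell\notin L^2(\mu)$ and any $\alpha<1$.

\begin{theo}\label{th:gen}
Suppose Assumption \ref{h:gap} holds, and let $\bF$ be a sequence in $L^1(\mu)$ with $\Sigma\in(0,\infty]$. The following are equivalent.
\begin{itemize}
\item[(i)] There are constants $b_n>0$ and measurable functions $c_n$ such that $(N_n-c_n(X_\emptyset))/b_n\cto\cn(0,1)$.
\item[(ii)] $\E|Z_{n+1}|/\E|Z_n|\to1$.
\item[(iii)] $a_{n+1}/a_n\to1$.
\end{itemize}
In this case $Z_n/a_n\cto\cn(0,1)$, and every sequence $(b_n)$ as in (i) satisfies $b_n\sim a_n\sim\sqrt{\pi/2}\,\E|Z_n|$.
\end{theo}

The conditioning in (i) matters. For a Gaussian bifurcating autoregressive process with $2\alpha^2>1$ and $f(x)=x$, the variable $N_n$ is exactly Gaussian although $\E|Z_n|$ grows geometrically.

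\begin{cor}\label{cor:crit}
Suppose Assumption \ref{h:gap} holds. Assume that there are finitely many distinct $\theta_j$ of modulus $1$, and bounded operators $\mathcal R_j$ on the complex space $L^2(\mu)$, such that $\|\ck^n\tilde g-\sum_j\theta_j^n\mathcal R_jg\|_2\to0$ for all $g\in L^2(\mu)$. If $\bF$ is bounded in $L^2(\mu)$, then $n^{-1/2}N_n\cto\cn(0,\Sigma^{\rm crit})$, where
\[
\Sigma^{\rm crit}=\frac12\sum_j\E\big[|D\phi_j|^2\big],\qquad \phi_j=\sum_{\ell\ge0}(\sqrt2\,\theta_j)^{-\ell}\mathcal R_jf_\ell .
\]
\end{cor}

The proof is in Section \ref{sec:prev}. Since $\ck\phi_j=\theta_j\phi_j$, formula \eqref{eq:E} shows that $\Sigma^{\rm crit}$ is the critical variance of \cite{BD1,BD2}.

\subsection{The reversible case}

When $\cq$ is self-adjoint on $L^2(\mu)$, set $\alpha(f)=\lim_n\|\cq^n\tilde f\|_2^{1/n}$. This is the largest modulus in the support of the spectral measure of $\tilde f$. The next theorem is proved in Section \ref{sec:prev}.

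\begin{theo}\label{th:rev}
Suppose Assumption \ref{h:gap} holds and $\cq$ is self-adjoint on $L^2(\mu)$. Let $f\in L^2(\mu)$ be non-constant, and let $\bF=(f,0,\dots)$ or $\bF=(f,f,\dots)$.
\begin{itemize}
\item[(i)] If $2\alpha(f)^2\le1$ and $\Sigma>0$, then $Z_n/\E|Z_n|\cto\cn(0,\pi/2)$.
\end{itemize}
Assume moreover that $\cp=\cq\otimes\cq$.
\begin{itemize}
\item[(ii)] There are constants $b_n>0$ such that $N_n/b_n\cto\cn(0,1)$ if and only if $2\alpha(f)^2\le1$. In this case $b_n\sim\sqrt{\pi/2}\,\E|N_n|$.
\item[(iii)] If $2\alpha(f)^2\le1$ and $\langle\mu,f^2\log(1+|f|)\rangle<\infty$, then $b_n^2\sim\Var(N_n)$.
\end{itemize}
\end{theo}

At the threshold the variance may grow more slowly than $n$. The normalization $\sqrt n$ then gives a degenerate limit, while Theorem \ref{th:rev} gives a non-degenerate one. The two examples below, constructed in Section \ref{sec:pex}, show that the theorem is sharp.

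\begin{prop}\label{pr:ex}
In each of the following cases there is a BMC on a countable space with $\cp=\cq\otimes\cq$ and $\|\cq\tilde g\|_2\le2^{-1/2}\|\tilde g\|_2$ for all $g$, and there is $f\in L^2(\mu)$, such that the stated property holds for $\bF=(f,0,\dots)$.
\begin{itemize}
\item[(i)] Given $\Phi\ge0$ with $\Phi(t)=o(\log t)$ at infinity: $\cq$ is self-adjoint, $\langle\mu,f^2\Phi(|f|)\rangle<\infty$, and $N_n/\sqrt{\Var(N_n)}\to0$ in probability along a subsequence.
\item[(ii)] There are no constants $b_n>0$ and $c_n$ for which $(N_n-c_n)/b_n$ converges in distribution to $\cn(0,1)$.
\end{itemize}
\end{prop}

\subsection{Other initial distributions}

The next lemma carries the above limit theorems for $N_n$ to other initial distributions. If $\cq(x,\cdot)\ll\mu$, it applies to $\nu=\delta_x$.

\begin{lem}\label{lem:nu}
Suppose $N_n/b_n\cto\cn(0,\sigma^2)$, with $b_{n+1}/b_n\to1$ and $\liminf b_n>0$. Let $\nu\cq^k\ll\mu$ for some $k$. If $k\ge1$, assume that $2^{-\ell/2}\tilde f_\ell\to0$ point-wise. Then $N_n/b_n$ converges in distribution to $\cn(0,\sigma^2)$ under $\P_\nu$.
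\end{lem}

\begin{proof}
Under $\P_\nu$, the difference $N_{n+k}-2^{-k/2}\sum_{v\in\G_k}N_n^v$ involves only the generations before $k$ and tends to $0$. Each $X_v$, $v\in\G_k$, has a distribution bounded by $2^k\nu\cq^k$. Hence $\prod_{v\in\G_k}\E_{X_v}[\exp(\ii t2^{-k/2}N_n/b_n)]\to e^{-\sigma^2t^2/2}$ in probability.
\end{proof}

\section{Proof of Theorem \ref{th:sub} and of Proposition \ref{pr:pw}}\label{sec:psub}

For $n\ge R$, set $k=n-R$ and $U_{n,R}=2^{-k/2}\sum_{v\in\G_k}Z_R^v$. By \eqref{eq:tree}, $Z_n-U_{n,R}$ is $\ch_k$-measurable. Let $\sigma_R^2(x)=\E_x[Z_R^2]$.

\subsection{Proof of Theorem \ref{th:sub}}

(i) Fix $R$. Given $\ch_k$, the variable $U_{n,R}$ is a sum of independent centered terms. Their total variance $\oM_k(\sigma_R^2)$ tends to $s_R$ in probability, by Lemma \ref{lem:lln}. The Lindeberg sum at level $\ep$ has expectation $\E[Z_R^2;|Z_R|>\ep2^{k/2}]$, which tends to $0$. Lindeberg's theorem, applied along a.s.\ convergent subsequences, gives
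\begin{equation}\label{eq:lind}
\E[e^{\ii tU_{n,R}}|\ch_{n-R}]\longrightarrow e^{-s_Rt^2/2}\quad\text{in probability.}
\end{equation}
Moreover $\E[(Z_n-U_{n,R})^2]=s_n-s_R\le\Sigma-s_R$. So, for every $j$,
\[
\limsup_n\E\big|\E[e^{\ii tZ_n}|\ch_j]-e^{-s_Rt^2/2}\big|\le|t|\sqrt{\Sigma-s_R}.
\]
Let $R\to\infty$.

(ii) Fix $R$, $A$ and $t\ne0$. Lemmas \ref{lem:char} and \ref{lem:lln} give
\[
\limsup_n\E\big|\E[e^{\ii tN_n}|\ch_{n-R}]\big|\le\exp\big(-t^2\langle\mu,\chi_{R,A}\rangle/6\big).
\]
As $A\to\infty$, $\langle\mu,\chi_{R,A}\rangle$ increases to $2s_R\in[0,\infty]$. As $R\to\infty$, $s_R$ increases to $\Sigma=\infty$. Hence $\E|\E[e^{\ii tN_n}|\ch_0]|\to0$. Esseen's inequality \cite{Pet} states that $\sup_c\P(|W-c|\le B)\le CB\int_{-1/B}^{1/B}|\E[e^{\ii tW}]|\,dt$, with $C$ universal. We apply it conditionally on $X_\emptyset$ and conclude by dominated convergence. \qed

\subsection{Proof of Proposition \ref{pr:pw}}

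The space $F$ is an algebra, it is stable under $\cq$, and $\langle\mu,\cq g\rangle=\langle\mu,g\rangle$ for $g\in F$. Let $\Gamma_r(x)=\E_x[(Dh_r)^2]$. Then $\Gamma_r\in F$, so $\sigma_R^2=\frac12\sum_{r<R}\cq^{R-1-r}\Gamma_r$ belongs to $F$ and has $\mu$-integral $s_R$. By \cite[Theorem 11]{Guyon}, $\oM_k(g)\to\langle\mu,g\rangle$ in $L^2(\P_\nu)$ for every $g\in F$.

The variable $Z_R$ is a finite sum of terms $g(X_u)$ with $g\in F$. Hence $\E_x[Z_R^4]\le\psi(x)$ for some $\psi\in F$. The Lindeberg sum has expectation at most $\ep^{-2}2^{-k}\langle\nu,\cq^k\psi\rangle$, which tends to $0$. So \eqref{eq:lind} holds under $\P_\nu$.

In case (i), $\Gamma_r\le4\ep_r^2\cq(g^2)$. Therefore $\Sigma<\infty$, and
\[
\E_\nu[(N_n-U_{n,R})^2]=\langle\nu,h_n^2\rangle+\frac12\sum_{r=R}^{n-1}\langle\nu,\cq^{n-1-r}\Gamma_r\rangle\le C\sum_{r\ge R}\ep_r^2,
\]
with $C$ independent of $R$. In case (ii), \eqref{eq:lind} gives $\limsup_n|\E_\nu[e^{\ii tN_n}]|\le e^{-s_Rt^2/2}$ for every $R$. In both cases we conclude as above. \qed

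\section{Proof of Theorem \ref{th:gen}}\label{sec:pgen}

Let $\vartheta\in(2^{-1/2},1)$ be as in Lemma \ref{lem:lln}. By \eqref{eq:tree} and the Cauchy--Schwarz inequality, $V_{n+m}\ge\oM_m(V_n)$. So $(a_n)$ is non-decreasing. Call an infinite set $I\subset\N$ \emph{flat} if, for every $m$, we have $a_{n-m}/a_n\to1$ as $n\to\infty$ in $I$.

\begin{lem}\label{lem:flat}
Along a flat set, $Z_n/a_n\cto\cn(0,1)$.
\end{lem}

\begin{proof}
All limits are taken along $I$.

\emph{Step 1: the subtrees have almost the same square function.} Fix $m\ge1$ and let $\bar V=\oM_m(V_{n-m})$. By \eqref{eq:tree},
\[
V_n^2-\bar V^2=\sum_{u\in\T_{m-1}}\xi_{n,u}^2+2^{-m}\sum_{v\in\G_m}(V_{n-m}^v-\bar V)^2 .
\]
Since $\E[\bar V]=a_{n-m}$, the Cauchy--Schwarz inequality gives
\[
\E\big[(V_n^2-\bar V^2)^{1/2}\big]\le\big(\E[V_n-\bar V]\,\E[V_n+\bar V]\big)^{1/2}=(a_n^2-a_{n-m}^2)^{1/2}=o(a_n).
\]
As $0\le V_n-\bar V\le(V_n^2-\bar V^2)^{1/2}$, we obtain
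\begin{equation}\label{eq:same}
\E\Big[\max_{u\in\T_{m-1}}|\xi_{n,u}|\Big]+\E\Big[\max_{v\in\G_m}|V_{n-m}^v-V_n|\Big]=o(a_n).
\end{equation}

\emph{Step 2: concentration.} From \eqref{eq:same} and $(\sqrt x-\sqrt y)^2\le|x-y|$, we get
\[
\big\|\sqrt{V_n}-\oM_m\big(\sqrt{V_{n-m}}\big)\big\|_2^2=o(a_n).
\]
By \eqref{eq:var}, the variance of $\oM_m(\sqrt{V_{n-m}})$ is at most $C\vartheta^{2m}a_n$, with $C$ independent of $m$. As $m$ is arbitrary, $\Var(\sqrt{V_n})=o(a_n)$. The non-negative variable $\sqrt{V_n/a_n}$ has second moment $1$, so $V_n/a_n\to1$ in probability.

Let $\zeta_u=\xi_{n,u}/a_n$ and $\zeta^*=\max_u|\zeta_u|$. We have
\[
a_n\zeta^*\le\max_{u\in\T_{m-1}}|\xi_{n,u}|+2^{-m/2}\max_{v\in\G_m}V_{n-m}^v .
\]
By \eqref{eq:same}, $\limsup\E[\zeta^*]\le2^{-m/2}$ for every $m$. So $\E[\zeta^*]\to0$.

\emph{Step 3: conclusion.} We follow McLeish \cite{McL}. Order $\T$ as in Lemma \ref{lem:dec}, and set
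\[
\zeta'_u=\zeta_u\ind_{\{\sum_{w<u}\zeta_w^2\le2\}},\qquad \Pi_n=\prod_{u\in\T_{n-1}}(1+\ii t\zeta'_u).
\]
Then $|\Pi_n|\le e^{t^2}(1+|t|\zeta^*)$, so $(\Pi_n)$ is uniformly integrable. By Step 2, $\sum_u\zeta_u^2\to1$ and $\sum_u|\zeta_u|^3\to0$ in probability. In particular $\zeta'=\zeta$ with probability tending to $1$. Since $e^{\ii x}=(1+\ii x)\exp(-x^2/2+O(|x|^3))$ near $0$, the difference $e^{\ii tZ_n/a_n}-e^{-t^2/2}\Pi_n$ tends to $0$ in probability, hence in $L^1$. Finally, the martingale property gives $\E[\Pi_n|\ch_k]=\prod_{u\in\T_{k-1}}(1+\ii t\zeta'_u)$, which tends to $1$ in probability.
\end{proof}

The second lemma turns tightness into a moment bound.

\begin{lem}\label{lem:ui}
Suppose that $b_{n+1}/b_n\to1$ and that $(N_n-c_n(X_\emptyset))/b_n$ is tight. Then $\limsup_n\|Z_n\|_{3/2}/b_n<\infty$.
\end{lem}

\begin{proof}
By tightness, there is $\delta>0$ such that $|\E[\exp(\ii\delta(N_n-c_n(X_\emptyset))/b_n)]|\ge0.9$ for all $n$. Let $\lambda=\vartheta^{-1/12}$, so that $1<\lambda^6<\sqrt2$. Given $n$ and $j$, set
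\[
t=\delta/b_{n+j},\qquad A=\lambda^{6j}/t,\qquad \psi=t^2\chi_{n,A}.
\]
Lemma \ref{lem:char} gives $0.9\le\E[\exp(-\oM_j(\psi)/6)]$. Hence $\P(\oM_j(\psi)\le6)\ge0.9-e^{-1}>1/2$. On the other hand $0\le\psi\le\vartheta^{-j}$, so $\Var(\oM_j(\psi))\le C$ by \eqref{eq:var}. It follows that $\langle\mu,\psi\rangle\le C$, uniformly in $n$ and $j$. In other words,
\[
\E\big[\hat Z_n^2;\,|\hat Z_n|\le\lambda^{6j}b_{n+j}/\delta\big]\le Cb_{n+j}^2 .
\]
For large $n$, we have $\lambda^{-j}\le b_{n+j}/b_n\le\lambda^j$ for all $j$. Then $Y=\delta|\hat Z_n|/b_n$ satisfies $\E[Y^2;Y\le\lambda^{5j}]\le C\lambda^{2j}$, and
\[
\E[Y^{3/2}]\le1+C\sum_{j\ge1}\lambda^{-5(j-1)/2}\lambda^{2j}<\infty .
\]
Since $Z_n$ is centered given $X_\emptyset$, Jensen's inequality gives $\|Z_n\|_{3/2}\le\|\hat Z_n\|_{3/2}$.
\end{proof}

We now prove the theorem. Assume (iii). Then $\N$ is flat, so $Z_n/a_n\cto\cn(0,1)$, which gives (i). By Lemma \ref{lem:ui}, $Z_n/a_n$ is uniformly integrable for large $n$. So $\E|Z_n|\sim\sqrt{2/\pi}\,a_n$, which gives (ii).

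Conversely, assume (i) or (ii). In case (ii), set $b_n=\sqrt{\pi/2}\,\E|Z_n|$ and $c_n=h_n$. It is enough to prove that $b_{n+1}/b_n\to1$ and $a_n/b_n\to1$.

The first limit is assumed in case (ii). In case (i), consider the characteristic function
\[
\varphi_n(t)=\E\Big[\big|\E[e^{\ii tN_{n+1}}|\ch_1]\big|^2\Big]=\E\Big[\prod_{v\in\G_1}\big|\E_{X_v}[e^{\ii tN_n/\sqrt2}]\big|^2\Big].
\]
The first expression shows that $\varphi_n(t/b_{n+1})\to e^{-t^2}$. The second shows that $\varphi_n(t/b_n)\to e^{-t^2}$, because $X_0$ and $X_1$ have distributions bounded by $2\mu$. By convergence of types, $b_{n+1}/b_n\to1$. Note also that in case (i), $\hat Z_n/b_n$ converges in distribution to $\cn(0,2)$.

In both cases, Lemma \ref{lem:ui} applies and $\liminf\E|Z_n|/b_n>0$. The martingale inequalities of Davis \cite{Dav} and Burkholder \cite[Theorem 2.10]{HH} state that
\[
\E|Z_n|\le C\,\E[V_n]\qquad\text{and}\qquad\|V_n\|_{3/2}\le C\|Z_n\|_{3/2}.
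\]
So $q_n=a_n/b_n$ eventually stays in a compact subset of $(0,\infty)$.

Along a flat set we have $q_n\to1$. Indeed, $Z_n/a_n\cto\cn(0,1)$ by Lemma \ref{lem:flat}. In case (i), $\hat Z_n/a_n$ and $\hat Z_n/b_n$ then have the same non-degenerate limit. In case (ii), uniform integrability gives $\E|Z_n|\sim\sqrt{2/\pi}\,a_n$.

Take $I$ along which $q_n\to\liminf q$. For each $m$, we have $a_{n-m}/a_n\sim q_{n-m}/q_n\ge1-o(1)$ along $I$. As $(a_n)$ is non-decreasing, $I$ is flat. So $\liminf q=1$.

Take now $n_i$ such that $q_{n_i}\to\limsup q$. In the same way, $a_{n_i+m}/a_{n_i}\to1$ for each $m$. Choose $m_i\to\infty$ so slowly that $a_{n_i+m_i}\sim a_{n_i}$ and $b_{n_i+m_i}\sim b_{n_i}$. The set of the integers $n_i+m_i$ is flat, and $q_n\to\limsup q$ along it. So $\limsup q=1$. \qed

\section{Proof of Corollary \ref{cor:crit} and of Theorem \ref{th:rev}}\label{sec:prev}

We shall use the formula
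\begin{equation}\label{eq:V}
V_n^2=\frac12\sum_{r<n}\oM_{n-1-r}\big((Dh_r)^2\big).
\end{equation}

\subsection{Normalization by the standard deviation}

\begin{lem}\label{lem:sd}
Suppose Assumption \ref{h:gap} holds, $f_\ell\in L^2(\mu)$ for all $\ell$, and $s_n\to\infty$. Assume that $\|h_r\|_2^2\le Cs_n/n$ for $n/2\le r\le n$ and large $n$, and that for every $\ep>0$
\begin{equation}\label{eq:tail}
\sum_{r<n}\big\langle\mu,h_r^2\ind_{\{|h_r|>e^{\ep n}\}}\big\rangle=o(s_n).
\end{equation}
Then $N_n/\sqrt{s_n}\cto\cn(0,1)$ and $\Var(N_n)\sim s_n$.
\end{lem}

\begin{proof}
Let $\eta\in(0,1/2)$, and choose $\ep>0$ with $\vartheta^\eta e^{2\ep}<1$. Set $h'_r=h_r\ind_{\{|h_r|\le e^{\ep n}\}}$ if $r\le(1-\eta)n$, and $h'_r=0$ otherwise. Define $V'_n$ by \eqref{eq:V} with $h'_r$ in place of $h_r$. The triangle inequality in $\ell^2$ and \eqref{eq:E} give
\[
\E[(V_n-V'_n)^2]\le2\sum_{r<n}\|h_r-h'_r\|_2^2\le(C\eta+o(1))s_n,
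\]
with $C$ independent of $\eta$. By \eqref{eq:var}, the standard deviation of $(V_n')^2$ is at most $Cn\vartheta^{\eta n}e^{2\ep n}$, which tends to $0$. Hence $\Var(V'_n)\to0$. As $\eta$ is arbitrary, $s_n-a_n^2=\Var(V_n)=o(s_n)$. Moreover $s_{n+1}-s_n\le2\|h_n\|_2^2=o(s_n)$. So condition (iii) of Theorem \ref{th:gen} holds, and $h_n(X_\emptyset)$ is negligible in $L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
By the uniform boundedness principle, $\|\ck^n\tilde g\|_2\le C\|g\|_2$ for all $n$ and $g$. Dominated convergence in $\ell$ gives $\|h_r-\sum_j\theta_j^r\phi_j\|_2\to0$. So $(h_r)$ is relatively compact in $L^2(\mu)$, and $(h_r^2)$ is uniformly integrable. The Ces\`aro means of $(\theta_j\bar\theta_{j'})^r$ tend to $0$ for $j\ne j'$, so $s_n/n\to\Sigma^{\rm crit}$. If $\Sigma^{\rm crit}=0$, then $n^{-1/2}N_n\to0$ in $L^2$. Otherwise Lemma \ref{lem:sd} applies.
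\end{proof}

\subsection{Proof of Theorem \ref{th:rev} (i) and (ii)}

Let $\rho$ be the spectral measure of $\tilde f$ with respect to $\ck$. The condition $2\alpha(f)^2\le1$ means that $\rho$ is carried by $[-1,1]$. With $\tau=0$ for $\bF=(f,0,\dots)$ and $\tau=2^{-1/2}$ for $\bF=(f,f,\dots)$, we have
\begin{equation}\label{eq:h}
h_r=\sum_{j=0}^r\tau^{r-j}\ck^j\tilde f,\qquad \ck^r\tilde f=h_r-\tau h_{r-1}\quad(h_{-1}=0).
\end{equation}

(i) Since $\rho$ is carried by $[-1,1]$,
\[
\sum_{j\ge0}\|\ck^{j+2}\tilde f-\ck^j\tilde f\|_2^2=\int(1-\lambda^2)\,\rho(d\lambda)<\infty .
\]
By \eqref{eq:h} and Young's convolution inequality, $\sum_r\|h_{r+2}-h_r\|_2^2<\infty$. Comparing $V_{n+2}$ and $V_n$ generation by generation in \eqref{eq:V}, we get
\[
\E[(V_{n+2}-V_n)^2]\le\frac12\Big(\ce(h_0)+\ce(h_1)+\sum_{r\ge0}\ce(h_{r+2}-h_r)\Big)<\infty .
\]
So $(a_n)$ is non-decreasing with bounded increments. Whether it is bounded or not, $a_{n+1}/a_n\to1$, and Theorem \ref{th:gen} applies.

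(ii) Self-adjointness allows us to take $C_0=1$ in Assumption \ref{h:gap}. As $\cp=\cq\otimes\cq$,
\begin{equation}\label{eq:coer}
\ce(g)=2\big(\|g\|_2^2-\|\cq g\|_2^2\big)\ge2(1-\alpha^2)\|\tilde g\|_2^2 .
\end{equation}
In particular $\Sigma>0$.

Assume $2\alpha(f)^2\le1$. Then $\|h_n\|_2$ is bounded. If $(a_n)$ is bounded, then $(Z_n)$ is tight by (i). In that case $\Sigma<\infty$ by Theorem \ref{th:sub}, and $\|h_n\|_2\to0$ by \eqref{eq:coer}. So in all cases $\|h_n\|_2=o(a_n)$. Therefore $N_n/a_n\cto\cn(0,1)$ and $\E|N_n|\sim\E|Z_n|$. The equivalent of $b_n$ is given by Theorem \ref{th:gen}.

Conversely, assume $N_n/b_n\cto\cn(0,1)$. Theorem \ref{th:gen} gives $a_n=e^{o(n)}$. Since $\E|Dh_n|\le\sqrt2\,a_{n+1}$, \eqref{eq:h} yields $\E|D(\ck^n\tilde f)|\le e^{o(n)}$. Let $\phi$ be bounded, and consider the signed measure $\rho_\phi(B)=\langle\mu,\phi\,\ind_B(\ck)\tilde f\rangle$. We have
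\[
\E\big[\phi(X_0)D(\ck^n\tilde f)\big]=\big\langle\mu,\phi\,(I-\cq^2)\ck^n\tilde f\big\rangle=\int\lambda^n(1-\lambda^2/2)\,\rho_\phi(d\lambda).
\]
These moments grow subexponentially. So the Cauchy transform of $(1-\lambda^2/2)\rho_\phi$ extends holomorphically to $\{|z|>1\}$. By the Stieltjes inversion formula, this measure is carried by $[-1,1]$. The same holds for $\rho_\phi$, because $1-\lambda^2/2\ge1-\alpha^2$ on its support. As $\phi$ is arbitrary, $\rho$ is carried by $[-1,1]$. \qed

\subsection{Proof of Theorem \ref{th:rev} (iii)}

If $\Sigma<\infty$, then $\|h_n\|_2\to0$ and the claim follows from Theorem \ref{th:sub}. Assume $\Sigma=\infty$, and set $B_n=\sum_{j<n}\|\ck^j\tilde f\|_2^2$. By \eqref{eq:E}, \eqref{eq:h} and \eqref{eq:coer}, the ratio $s_n/B_n$ is bounded away from $0$ and $\infty$. In particular $B_n\to\infty$.

\begin{lem}\label{lem:PL}
For every $\ep>0$ there are $C<\infty$ and $\delta_n\to0$ such that, for large $n$, all $j\le n$ and all sets $A$ with $\mu(A)\le e^{-\ep n}$,
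\[
\|\ind_A\ck^j\tilde f\|_2^2\le\delta_nB_n/n+C(1+j)^{-2}.
\]
\end{lem}

\begin{proof}
The operator $L=I-\ck^2$ is self-adjoint on the complex space $L^2(\mu)$, and has norm at most $3$ on $L^\infty(\mu)$. Let $\phi$ be $\tilde f$ or $\ck\tilde f$, and consider the entire function $G(z)=\ind_Ae^{-nzL}\phi$ with values in $L^2(\mu)$. Write $z=x+\ii y$, and let $\gamma=\min(\ep,1)/9$.

For $u\in[0,1]$ and $x>0$, we have
\[
e^{-2nxu}\le\frac{1+1/x}{1+nu}\qquad\text{and}\qquad\frac1{1+nu}\le\frac1n\sum_{j<n}(1-u)^j .
\]
Taking $u=1-\lambda^2$ and integrating against $\rho$, we get
\begin{equation}\label{eq:G1}
\|G(z)\|_2^2\le(1+1/x)B_n/n\qquad(x>0).
\end{equation}
Truncate $\tilde f$ at level $e^{\gamma n}$. By the moment assumption, this gives $\phi=\phi'+\phi''$ with $\|\phi'\|_\infty\le2e^{\gamma n}$ and $\|\phi''\|_2^2\le C/n$. For $|y|\le\gamma$, the operator $e^{-\ii nyL}$ is unitary on $L^2(\mu)$ and has norm at most $e^{3\gamma n}$ on $L^\infty(\mu)$. Hence
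\begin{equation}\label{eq:G2}
\|G(\ii y)\|_2\le2e^{(4\gamma-\ep/2)n}+\|\phi''\|_2\le C/\sqrt n\qquad(|y|\le\gamma).
\end{equation}

Take $n$ such that $B_n\ge1$. On the half-strip $\{x\ge0,|y|\le\gamma\}$, define
\[
H(z)=\sqrt{\frac n{B_n}}\ \frac{z^2+\gamma^2}{(1+z)^2}\,\exp\Big(\frac12e^{-\pi z/(2\gamma)}\log B_n\Big)\,G(z).
\]
This function is holomorphic and bounded there. On the side $x=0$, \eqref{eq:G2} gives $\|H\|_2\le C$. On the sides $|y|=\gamma$, the exponential factor has modulus $1$ and the fraction has modulus at most $x/(1+x)$. So \eqref{eq:G1} gives $\|H\|_2\le1$ on these sides. By the Phragm\'en--Lindel\"of principle, $\|H\|_2\le C$ on the half-strip. Thus, for $x\in[0,1]$,
\[
\|G(x)\|_2^2\le C\,\frac{B_n}n\,B_n^{-\exp(-\pi/(2\gamma))}.
\]
Finally, $\ck^j\tilde f=(I-L)^m\phi$ with $m=\lfloor j/2\rfloor$ and the appropriate choice of $\phi$. Since $|(1-u)^m-e^{-mu}|\le C/(1+m)$ for $u\in[0,1]$, we have $\|\ind_A\ck^j\tilde f-G(m/n)\|_2\le C/(1+j)$.
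\end{proof}

Apply the lemma to $A=\{|h_r|>e^{\ep n}\}$, whose measure is at most $Ce^{-2\ep n}$. By \eqref{eq:h},
\[
\|\ind_Ah_r\|_2^2\le C\sum_{j\le r}\tau^{r-j}\big(\delta_nB_n/n+(1+j)^{-2}\big).
\]
The sum over $r<n$ is at most $C\delta_nB_n+C$, which proves \eqref{eq:tail}. The sequence $\|\ck^j\tilde f\|_2$ is non-increasing. So, for $n/2\le r\le n$,
\[
\|h_r\|_2\le C\|\ck^{\lfloor n/4\rfloor}\tilde f\|_2+C\tau^{n/4}\le C\sqrt{B_n/n}.
\]
Lemma \ref{lem:sd} applies, and Theorem \ref{th:gen} gives $b_n^2\sim s_n\sim\Var(N_n)$. \qed

\section{Proof of Proposition \ref{pr:ex}}\label{sec:pex}

We take $\cp=\cq\otimes\cq$, and write $N_n(g)=2^{-n/2}M_{\G_n}(g)$ for centered $g\in L^2(\mu)$. By \eqref{eq:dec} and the equality in \eqref{eq:coer},
\begin{equation}\label{eq:varN}
\Var(N_n(g))=\|g\|_2^2+\frac12\sum_{r=1}^n\|\ck^rg\|_2^2 .
\end{equation}

\subsection{The reversible example}

We use a holding chain of the type considered in \cite{ZWV}. Let $S=\mathbb Z$ and $2\le n_1<n_2<\cdots$. For $j\ge1$, set $\mu(j)=\mu(-j)=4^{-n_j}/2$, and put the remaining mass at $0$. Let $p(0)=0$ and $p(\pm j)=((1-1/n_j)/2)^{1/2}$. Let $\omega$ be the probability measure proportional to $(1-p)\mu$, and
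\[
\cq g=pg+(1-p)\langle\omega,g\rangle .
\]
This operator is self-adjoint and positive semi-definite on $L^2(\mu)$, and
\[
\langle\mu,g(g-\cq g)\rangle=\big\langle\mu,(1-p)(g-\langle\omega,g\rangle)^2\big\rangle\ge(1-2^{-1/2})\|\tilde g\|_2^2 .
\]
So $\|\cq\tilde g\|_2\le2^{-1/2}\|\tilde g\|_2$.

Let $g_j=d_j(\ind_{\{j\}}-\ind_{\{-j\}})$ with $d_j=2^{n_j}\sqrt{j!/n_j}$, and $f=\sum_jg_j$. Then $\cq g_j=p(j)g_j$ and $\|g_j\|_2^2=j!/n_j$. For fixed $j$, $\Phi(d_j)/n_j\to0$ as $n_j\to\infty$. We can thus choose the $n_j$ so that $j!\,(1+\Phi(d_j))/n_j\le2^{-j}$. Then $f^2(1+\Phi(|f|))$ is integrable.

By \eqref{eq:varN}, $\Var(N_{n_j}(f))\ge j!/8$. Outside an event of probability at most $2^{n_j}\sum_{i\ge j}4^{-n_i}$, which tends to $0$, we have $N_{n_j}(f)=N_{n_j}(\sum_{i<j}g_i)$. The variance of the right-hand side is at most $\sum_{i<j}i!=o(j!)$. This proves (i).

\subsection{The non-reversible example}

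Let $L_j=4^{j^2}$ and $\omega_j=L_j2^{-L_j}$ for $j\ge1$. The space $S$ consists of a point $o$ and of the triples $(j,i,s)$ with $j\ge1$, $0\le i\le L_j$ and $s=\pm1$. Define $\Theta(j,i,s)=(j,i-1,s)$ for $i\ge1$, and $\Theta(j,0,s)=\Theta(o)=o$. Let $\omega$ give mass $\omega_j/2$ to each point $(j,L_j,\pm1)$, and the remaining mass to $o$. Set
\[
\cq(x,\cdot)=\tfrac12\delta_{\Theta(x)}+\tfrac12\omega,\qquad\mu=\sum_{m\ge0}2^{-m-1}(\Theta^m)_*\omega .
\]
Then $\mu$ is invariant and $\Theta_*\mu\le2\mu$. Since $\cq\tilde g-\frac12\tilde g\circ\Theta$ is constant, $\|\cq\tilde g\|_2^2\le\frac14\|\tilde g\circ\Theta\|_2^2\le\frac12\|\tilde g\|_2^2$.

Let $g_j(j,0,s)=sd_j$ and $g_j=0$ elsewhere, with $d_j=2^{L_j}(2^{1-j}/L_j)^{1/2}$. Then $\ck^rg_j=2^{-r/2}g_j\circ\Theta^r$. Its squared norm is $2^{-j}$ for $r\le L_j$, and $0$ for $r>L_j$. So $f=\sum_jg_j$ belongs to $L^2(\mu)$.

Take $n=2L_j$ and $\beta_j=(2^{1-j}L_j)^{1/2}$. By \eqref{eq:varN}, the variance of $N_n(\sum_{i<j}g_i)$ is at most $2L_{j-1}=o(\beta_j^2)$. The variable $N_n(\sum_{i>j}g_i)$ vanishes outside an event of probability at most $2^n\sum_{i>j}\omega_i$, which tends to $0$.

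An individual of $\G_n$ has trait $(j,0,s)$ only if its ancestor in $\G_{L_j}$ has trait $(j,L_j,s)$ and all the later steps follow $\Theta$. Each individual of $\G_{L_j}$ has trait $(j,L_j,s)$ with probability $\omega_j/4$, whatever the trait of its mother. Hence
\[
N_n(g_j)/\beta_j=L_j^{-1}\sum_{v\in\G_{L_j}}\eta_v,
\]
where the $\eta_v$ are i.i.d.\ and have the following distribution. With probability $1-\omega_j/2$, $\eta_v=0$. Otherwise $\eta_v$ is a uniform sign times $\zeta_{L_j}$, where $\zeta$ is a Galton--Watson process with $\zeta_0=1$ and binomial$(2,1/2)$ offspring.

By the theorems of Kolmogorov and Yaglom \cite[Section I.9]{AN}, $\P(\zeta_L>0)\sim4/L$, and $\zeta_L/L$ given $\zeta_L>0$ converges to the exponential distribution with mean $1/4$. The expected number of non-zero $\eta_v$ therefore tends to $2$. So $N_{2L_j}(f)/\beta_j$ converges in distribution to a sum of a Poisson$(2)$ number of i.i.d.\ symmetrized exponential variables. This limit is non-degenerate and has an atom at $0$. By convergence of types, (ii) follows. \qed

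\section{Martingale and moment formulas for BMC}\label{sec:mom}

\begin{lem}\label{lem:dec}
Order $\T$ by generation, and lexicographically within a generation. Then the $\xi_{n,u}$ are martingale increments for the filtration $\sigma(X_\emptyset;X_{w0},X_{w1},w\le u)$, and \eqref{eq:dec} holds in $[0,\infty]$. Moreover,
\begin{equation}\label{eq:tree}
Z_{n+k}=\sum_{u\in\T_{k-1}}\xi_{n+k,u}+2^{-k/2}\sum_{v\in\G_k}Z_n^v,\qquad
V_{n+k}^2=\sum_{u\in\T_{k-1}}\xi_{n+k,u}^2+\oM_k(V_n^2).
\end{equation}
\end{lem}

\begin{proof}
The martingale property follows from $\E_x[Dg]=0$ and the conditional independence within a generation. For $0\le k<n$, the relation $\ck h_{r-1}=h_r-2^{-r/2}\tilde f_r$ gives
\[
\sum_{u\in\G_k}\xi_{n,u}=2^{-(k+1)/2}M_{\G_{k+1}}(h_{n-k-1})-2^{-k/2}M_{\G_k}(h_{n-k})+2^{-n/2}M_{\G_k}(\tilde f_{n-k}).
\]
Summing over $k$ yields $Z_n=N_n-h_n(X_\emptyset)$. A finite sum of martingale increments is in $L^2$ if and only if each increment is, and the increments are then orthogonal. This gives the second moments. Finally, \eqref{eq:tree} follows from $\xi_{n+k,vw}=2^{-k/2}\xi_{n,w}^v$ for $v\in\G_k$.
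\end{proof}

\begin{lem}\label{lem:lln}
Under Assumption \ref{h:erg}, $\oM_k(g)\to\langle\mu,g\rangle$ in $L^1$ for all $g\in L^1(\mu)$. Under Assumption \ref{h:gap}, fix $\vartheta\in(\max(\alpha,2^{-1/2}),1)$. There is $C<\infty$ such that, for all $k$ and all square integrable functionals $W$,
\begin{equation}\label{eq:var}
\Var(\oM_k(W))\le C\vartheta^{2k}\Var(W).
\end{equation}
\end{lem}

\begin{proof}
For $g\in L^2(\mu)$, apply \eqref{eq:dec} and \eqref{eq:E} to $\bF=(g,0,\dots)$. This gives
\[
\Var(\oM_k(g))\le2\sum_{r=0}^k2^{r-k}\|\cq^r\tilde g\|_2^2 .
\]
The first claim follows for bounded $g$, and then for $g\in L^1(\mu)$ because $\E|\oM_k(g)|\le\|g\|_1$. The same bound gives \eqref{eq:var} when $W=g(X_\emptyset)$. For a general $W$, set $g(x)=\E_x[W]$. Conditioning on $\ch_k$ gives $\Var(\oM_k(W))\le2^{-k}\Var(W)+\Var(\oM_k(g))$, and $\Var(g(X_\emptyset))\le\Var(W)$.
\end{proof}

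Let $\hat Z_n$ be the difference of two copies of $Z_n$ which have the same root trait and are independent given this trait. Set $\chi_{n,A}(x)=\E_x[\hat Z_n^2;|\hat Z_n|\le A]$.

\begin{lem}\label{lem:char}
If $|t|A\le2^{k/2}$, then
\[
\big|\E[e^{\ii tN_{n+k}}|\ch_k]\big|\le\exp\big(-t^2\,\oM_k(\chi_{n,A})/6\big).
\]
\end{lem}

\begin{proof}
Let $s=2^{-k/2}t$ and $\varphi(x)=\E_x[e^{\ii sZ_n}]$. By \eqref{eq:tree}, the left-hand side equals $\prod_{v\in\G_k}|\varphi(X_v)|$. We have $|\varphi|\le\exp(-(1-|\varphi|^2)/2)$. Since $1-\cos y\ge y^2/3$ for $|y|\le1$,
\[
1-|\varphi(x)|^2=\E_x[1-\cos(s\hat Z_n)]\ge s^2\chi_{n,A}(x)/3 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R.~Adamczak and P.~Mi\l o\'s. CLT for Ornstein--Uhlenbeck branching particle system. \emph{Electron. J. Probab.}, 20, 2015.

\bibitem{Ath} K.~B. Athreya. Limit theorems for multitype continuous time Markov branching processes I. \emph{Z. Wahrsch. Verw. Gebiete}, 12, 1969.

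\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BD1} S.~V. Bitseki Penda and J.-F. Delmas. Central limit theorem for bifurcating Markov chains under point-wise ergodic conditions. \emph{Ann. Appl. Probab.}, 32, 2022. Numbering refers to the arXiv version.

\bibitem{BD2} S.~V. Bitseki Penda and J.-F. Delmas. Central limit theorem for bifurcating Markov chains under $L^2$-ergodic conditions. \emph{Adv. Appl. Probab.}, 54, 2022. arXiv:2106.07711.

\bibitem{BRZ} A.~Brown, J.~S. Rosenthal and Q.~Zhou. Markov chain CLTs: resolving open problems. arXiv:2609.07819, 2026.

\bibitem{CZ} B.~Cloez and N.~Zalduendo. Central limit theorems for branching processes under mild assumptions on the mean semigroup. arXiv:2501.18430, 2025.

\bibitem{CS} R.~Cowan and R.~Staudte. The bifurcating autoregression model in cell lineage studies. \emph{Biometrics}, 42, 1986.

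\bibitem{Dav} B.~Davis. On the integrability of the martingale square function. \emph{Israel J. Math.}, 8, 1970.

\bibitem{DH} C.~B.~C. Dean and E.~Horton. Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382, 2025.

\bibitem{DM} J.~Dedecker and F.~Merlev\`ede. Necessary and sufficient conditions for the conditional central limit theorem. \emph{Ann. Probab.}, 30, 2002.

\bibitem{DDP} H.~Dehling, M.~Denker and W.~Philipp. Central limit theorems for mixing sequences of random variables under minimal conditions. \emph{Ann. Probab.}, 14:1359--1370, 1986.

\bibitem{Guyon} J.~Guyon. Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging. \emph{Ann. Appl. Probab.}, 17, 2007.

\bibitem{HH} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104, 1986.

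\bibitem{McL} D.~L. McLeish. Dependent central limit theorems and invariance principles. \emph{Ann. Probab.}, 2, 1974.

\bibitem{Pet} V.~V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.

\bibitem{RSZ} Y.-X. Ren, R.~Song and R.~Zhang. Central limit theorems for supercritical branching Markov processes. \emph{J. Funct. Anal.}, 266, 2014.

\bibitem{Yang} T.~Yang. Fluctuations of the linear functionals for supercritical non-local branching superprocesses. arXiv:2503.17929, 2025.

\bibitem{ZWV} O.~Zhao, M.~Woodroofe and D.~Voln\'y. A central limit theorem for reversible processes with non-linear growth of variance. arXiv:1005.4124, 2010.

\end{thebibliography}

\end{document}
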